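\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}

\def\fa{{\mathcal F}}
\def\K{{\mathcal K}}
\def\re{{\mathbb R}}
\def\ve{{\varepsilon}}
\def\wN{{\widetilde N}}
\def\sing{\operatorname{sing}}

\title{Complete stability for codimension one foliations\\ with Bott-Morse saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the complete stability theorem of Sc\'ardua and Seade from foliations whose Bott-Morse singularities are centers to foliations with saddles, and we determine exactly which saddles can be allowed. Let $\fa$ be a transversally oriented codimension one foliation with Bott-Morse singularities on a closed oriented manifold of dimension at least three, having a compact leaf with zero first Betti number. If each saddle satisfies an explicit condition on its negative and positive normal bundles, then $\fa$ is defined by a Bott-Morse function with connected fibers and values in an interval or a circle. For every saddle which violates the condition we construct a counterexample whose singular set consists of two copies of that saddle. The classification covers all dimensions and all indices.
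\end{abstract}

\section*{Introduction}

By Reeb's Complete Stability Theorem \cite{Reeb}, one compact leaf with finite fundamental group forces a transversally oriented codimension one foliation of a closed manifold to be a fibration over the circle. Thurston \cite{Th} showed that it is enough to have a compact leaf $L$ with $H^1(L;\re)=0$.

Sc\'ardua and Seade \cite[Theorem A]{SS1} carried Reeb's theorem over to foliations with Bott-Morse singularities, provided that every component of the singular set is a center. They assume that some compact leaf, or some center of codimension at least $3$, has finite fundamental group. With Mafra \cite{MSS} they later treated deformations of foliations of center type under the hypothesis $H^1(N;\re)=0$ on such a center $N$. Saddles are studied in \cite{SS2}, where a partial stability theorem describes the leaves near the boundary of the basin of a center. That theorem assumes from the start that the leaves are closed off the singular set and that there are no saddle connections. For isolated singularities, the boundary of a basin is described by Rosati \cite{Ro}, and foliations with more centers than saddles are studied in \cite{Wag,CS,Ro}.

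In this article we prove complete stability in the presence of saddles. We assume nothing about saddle connections, the number of saddles, or closedness of the leaves. Some saddles must be excluded, and we find precisely which.

Cohomology and homology have rational coefficients unless we say otherwise. We write $S(\nu)$ and $D(\nu)$ for the sphere and disc bundles of a vector bundle $\nu$. We call a bundle $\nu$ of positive rank over a closed connected manifold $N$ \emph{inert} if $S(\nu)$ is connected and $H^1(N)\to H^1(S(\nu))$ is onto. By the Gysin sequence, $\nu$ is inert exactly in the following cases:
\begin{itemize}
\item $\nu$ has rank at least $3$;
\item $\nu$ has rank $2$ and is non-orientable or has non-zero rational Euler class;
\item $\nu$ is a non-trivial line bundle and $b_1(S(\nu))=b_1(N)$.
\end{itemize}

The normal bundle of a singular component $N^n$ of a transversally oriented foliation splits into a negative and a positive part, $\nu=\nu^-\oplus\nu^+$. We say that a saddle $N$ in an oriented manifold is \emph{admissible} if one of the following holds:
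\begin{itemize}
\item[(A1)] $\nu^-$ and $\nu^+$ are both inert.
\item[(A2)] $\nu^-$ and $\nu^+$ are trivial line bundles and $N$ does not bound a compact oriented manifold.
\item[(A3)] $\nu^-$ and $\nu^+$ are isomorphic non-trivial line bundles, with associated double cover $\wN$, and at least one of these three statements is false:
\begin{itemize}
\item[($\alpha$)] all Pontryagin numbers of $N$ vanish;
\item[($\beta$)] $b_1(\wN)>b_1(N)$;
\item[($\gamma$)] some non-zero $v\in H^1(N)$ satisfies $\langle vP,[N]\rangle=0$ for every monomial $P$ of degree $n-1$ in the Pontryagin classes of $N$.
\end{itemize}
\end{itemize}
The main case is (A1). The other two concern only saddles of codimension two with orientable normal bundle, and there $N$ is orientable.

A \emph{full leaf} is a center, a leaf which is not a separatrix, or a maximal connected union of saddles and their separatrices (see Section~\ref{s:def}). Our Complete Stability Theorem is the following.

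\vskip.2cm
\noindent{\bf Theorem A}. {\sl Let $\fa$ be a transversally oriented foliation with Bott-Morse singularities on a closed connected oriented manifold $M$ of dimension $m\ge3$, all of whose saddles are admissible. Suppose that $\fa$ has a compact leaf $L$ with $H^1(L)=0$, or a center with normal bundle $\nu$ such that $H^1(S(\nu))=0$. Then all full leaves are compact and stable, and all compact leaves have $H^1=0$. Moreover the full leaves are the fibers of a smooth Bott-Morse function
$$f\colon M\to[0,1]\qquad\text{or}\qquad f\colon M\to S^1$$
with critical set $\sing(\fa)$. In the first case there are exactly two centers, $f^{-1}(0)$ and $f^{-1}(1)$. In the second case there are none.}
\vskip.2cm

The hypothesis on a center $N$ says that $b_1(N)=0$ and $\nu$ is inert, so codimension two is allowed. When there are no saddles, Theorem A is a natural combination of \cite{SS1} and \cite{Th}. What is new is the treatment of saddles, and the fact that the list above cannot be enlarged.

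\vskip.2cm
\noindent{\bf Theorem B}. {\sl Let $\nu^-,\nu^+$ be vector bundles of positive rank over a closed connected manifold $N$, such that the total space of $\nu^-\oplus\nu^+$ is orientable and has dimension $m\ge3$. Suppose that $(N,\nu^-,\nu^+)$ is not admissible. Then some closed connected oriented $m$-manifold carries a transversally oriented foliation with Bott-Morse singularities such that:
\begin{itemize}
\item[\rm(i)] the singular set consists of two saddles, of types $(N,\nu^-,\nu^+)$ and $(N,\nu^+,\nu^-)$;
\item[\rm(ii)] there is a compact leaf with $H^1=0$;
\item[\rm(iii)] there is a leaf which is not closed in the complement of the singular set.
\end{itemize}}

Thus, for a class of saddles invariant under reversal of the transverse orientation, complete stability holds \emph{if and only if} every saddle in the class is admissible.

If one starts from a center, half of (A1) suffices. We call a saddle \emph{upward admissible} if it satisfies (A2), (A3) or
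\begin{itemize}
\item[(A1$^+$)] $S(\nu^-)$ is connected and $H^1(N)\to H^1(S(\nu^+))$ is onto.
\end{itemize}

\noindent{\bf Theorem C}. {\sl Let $\fa$ be a transversally oriented foliation with Bott-Morse singularities on a closed connected oriented manifold $M$ of dimension $m\ge3$, all of whose saddles are upward admissible. Suppose that $\fa$ has a center with $\nu^-=0$ and $H^1(S(\nu^+))=0$. Then all full leaves are compact and stable, the space of full leaves is a finite tree, and $\fa$ is defined by a Bott-Morse function $M\to\re$.}
\vskip.2cm

An isolated saddle is admissible exactly when its index lies between $3$ and $m-3$. It is upward admissible exactly when its index is neither $1$ nor $m-2$. Theorem C is sharp for isolated saddles (Example~\ref{e:morse}); we do not prove its converse for saddles of positive dimension.

Theorems A and C use the orientability of $M$ only to deal with (A2) and (A3). This gives the following statement, which together with Theorem A contains the complete stability theorem of \cite{SS1}.

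\vskip.2cm
\noindent{\bf Corollary D}. {\sl Let $\fa$ be a foliation with Bott-Morse singularities on a closed connected manifold of dimension at least $3$, with no orientability assumption. Suppose that the transverse index and coindex of every saddle are at least $3$. If some compact leaf, or some center of codimension at least $3$, has finite fundamental group, then all full leaves are compact and stable, and all compact leaves have finite fundamental group.}
\vskip.2cm

The proof of Theorem A follows Reeb's scheme: a certain union of leaves is shown to be open and closed. Openness (Section~\ref{s:local}) uses Thurston's theorem on each side of a singular leaf separately; one-sided holonomy of singular leaves also appears in \cite{Ro}. Closedness (Section~\ref{s:complete}) uses an argument of Haefliger \cite{Ha}, together with the description of the passage through a saddle as a fiberwise surgery, as in \cite{Bott,SS2}. Theorem B is proved in Section~\ref{s:converse}. All manifolds, maps and foliations are $C^\infty$.

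\section{Definitions and examples}\label{s:def}

Let $M$ be a closed connected manifold of dimension $m\ge3$. As in \cite{SS1}, a codimension one foliation $\fa$ has \emph{Bott-Morse singularities} if $\sing(\fa)$ is a finite disjoint union of closed connected submanifolds of codimension at least $2$, with the following local model. Near each point of a component $N^n$ there are coordinates $(\xi,y,z)\in\re^n\times\re^p\times\re^q$ in which $N=\{y=z=0\}$ and $\fa$ is given by the levels of
$$Q=-|y|^2+|z|^2 .$$
The component is a \emph{center} if $p=0$ or $q=0$, and a \emph{saddle} otherwise. The \emph{leaves} are those of the regular foliation on $M\setminus\sing(\fa)$. Except in Corollary D, $\fa$ is transversally oriented and $Q$ increases in the positive direction.

A \emph{box} centered at a singular point is a coordinate ball around it together with such a function $Q$. A box centered at a regular point is a coordinate ball around it together with a coordinate function $Q$ which defines $\fa$ and increases in the positive direction. The components of $\{Q<0\}$ and of $\{Q>0\}$ are the \emph{lower} and \emph{upper sectors} of the box. There are two lower sectors at a singular point with $p=1$, and at most one in all other cases. The \emph{plaques} are the set $\{Q=0\}$ and the level sets of $Q$ in each sector; they are connected. Near any point of the zero plaque, $Q$ is again the function of a box centered at that point.

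\begin{Definition}
The \emph{full leaves} are the classes of the equivalence relation generated by lying in a common plaque. A full leaf is \emph{compact} if every point of $M$ is the center of a box which it meets in finitely many plaques. It is \emph{stable} if it has a basis of neighborhoods which are unions of full leaves.
\end{Definition}

A \emph{separatrix} is a leaf which meets the zero plaque of a box centered on a saddle. There are finitely many separatrices, so each full leaf is a finite union of leaves and singular components. For a leaf which is not a separatrix, compactness has its usual meaning.

By a \emph{half germ} we mean the germ at $0$ of a smooth function $h$ on a closed half-line, with $h(0)=0$ and $h'(0)>0$. Its Taylor series at $0$ is denoted by $\hat h$.

\begin{Lemma}\label{l:box}
Let $Q$ be the function of a box centered at $x$.
\begin{itemize}
\item[\rm(i)] If $Q'$ is the function of another box centered at $x$, then near $x$ one has $Q'=h_\sigma(Q)$ on each sector $\sigma$, where the $h_\sigma$ are half germs with a common Taylor series.
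\item[\rm(ii)] Given half germs $h_\sigma$ with a common Taylor series, the function equal to $h_\sigma(Q)$ on each $\sigma$ and to $0$ on $\{Q=0\}$ has the form $uQ$ near $x$, with $u$ smooth and positive.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Near $x$, the function $Q'$ is constant on the plaques of $Q$, so $Q'=h_\sigma(Q)$ for some functions $h_\sigma$. The assertion is clear if $x$ is regular. If $x$ lies on a saddle, any lower sector and any upper sector are adjacent at a regular point of $\{Q=0\}$. The regular case, applied at that point, gives the assertion for this pair of sectors. If $x$ lies on a center, there is one sector. On a line through $x$ normal to the center, $Q'$ is a smooth even function, hence a smooth function of $Q$ by Whitney's theorem \cite{Wh}. Here $h_\sigma'(0)>0$ because both Hessians are non-zero and have the same sign.

(ii) Choose a smooth function $h$ near $0\in\re$ with the common Taylor series. Then $h_\sigma(t)=h(t)+t\,r_\sigma(t)$ with $r_\sigma$ flat at $0$. The function equal to $r_\sigma(Q)$ on $\sigma$ and to $0$ elsewhere is smooth, since all its derivatives tend to zero on $\partial\sigma$. Take for $u$ the sum of these functions and of $h(Q)/Q$.
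\end{proof}

In particular, two box functions at the same point differ by a smooth positive factor. Their Hessians along a singular component $N$ therefore determine, up to isomorphism, a splitting $\nu=\nu^-\oplus\nu^+$ of the normal bundle, with ranks $p$ and $q$. Gluing box functions along $N$ by a partition of unity gives a function $g_N$ which is a smooth positive multiple of each of them. By the Morse-Bott lemma, $N$ has a tubular neighborhood in which
\begin{equation}\label{e:gN}
g_N=-|y|^2+|z|^2,\qquad y\in\nu^-,\ z\in\nu^+ .
\end{equation}
The function $g_N$ need not be constant on the leaves.

\subsection{Examples}

Admissible saddles can have index $1$ or $2$, although isolated ones cannot.

\begin{Example}
The function $(x_0^2-x_m^2)/|x|^2$ on $\re P^m$, with $m\ge3$ odd, has two isolated centers and the saddle $\re P^{m-2}$. Both $\nu^-$ and $\nu^+$ are the tautological line bundle, which is inert.
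\end{Example}

\begin{Example}
The function $(|z_0|^2-|z_k|^2)/|z|^2$ on $\mathbb CP^k$, with $k\ge3$, has two isolated centers and the saddle $\mathbb CP^{k-2}$. Both $\nu^-$ and $\nu^+$ have rank $2$ and non-zero Euler class, so they are inert.
\end{Example}

\begin{Example}
The manifold $N=\re P^3\#\re P^3$, with the double cover $\wN=S^1\times S^2$, satisfies (A3) but not (A1). The manifold $N=\mathbb CP^2$, with trivial line bundles, satisfies (A2).
\end{Example}

\section{Holonomy and local stability}\label{s:local}

\subsection{The two sides of a compact full leaf}

\begin{Definition}
A \emph{collar} over a closed connected manifold $S$ is an embedding of $S\times(0,\ve]$ in $M\setminus\sing(\fa)$, of any codimension, with the following property. There are a constant $C\geq1$ and a finite cover of $S$ by connected open sets $A_i$, such that each $A_i\times(0,\ve]$ lies in a box, and the restriction $q_i$ of $|Q|$ to it satisfies
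$$\partial q_i/\partial t>0,\qquad C^{-1}t\le q_i(s,t)\le Ct .$$
\end{Definition}

\begin{Lemma}\label{l:graph}
For each collar there is $\delta>0$ with the following property. Let $L$ be a compact leaf which meets $S\times(0,\delta)$, and suppose that $t$ is bounded away from zero on the intersection of $L$ with the collar. Then $L$ contains the graph of a smooth function $S\to(0,\ve)$.
\end{Lemma}

\begin{proof}
Let $k$ be the number of sets $A_i$, and put $\delta=\ve C^{-2k}/2$. A level $q_i=c$ with $c\le\ve/C$ is a graph over $A_i$ and lies in one leaf. Its heights differ by a factor of at most $C^2$. Any two points of $S$ are joined by a chain of at most $k$ sets $A_i$. Hence $L$ passes over every $s\in S$ at a height less than $\ve/2$.

Let $a(s)>0$ be the least such height. The function $a$ is lower semicontinuous because $L$ is closed. It is upper semicontinuous because $L$ is transverse to the segments $\{s\}\times(0,\ve]$. Since $L$ meets the collar in an embedded hypersurface transverse to these segments, $a$ is smooth.
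\end{proof}

Now let $X$ be a compact full leaf. Cover it by finitely many boxes, centered on $X$, which meet $X$ only in their zero plaques. Glue their functions by a partition of unity to get a function $g$ near $X$. By Lemma~\ref{l:box}, near each point of $X$ we have $g=uQ$ with $u$ smooth and positive. Fix a Riemannian metric. On a small neighborhood of $X$ we then have
$$g^{-1}(0)=X,\qquad |\nabla g|^2\ge c\,|g|\quad\text{for some }c>0 .$$
The function $g$ is Bott-Morse there, with critical set $X\cap\sing(\fa)$ and the same bundles $\nu^\pm$ as $\fa$. For small $\ve>0$ the levels
$$L^-=g^{-1}(-\ve),\qquad L^+=g^{-1}(\ve)$$
are closed manifolds, which we call the \emph{lower} and \emph{upper sides} of $X$. They need not be leaves. If $X$ is a leaf, both are diffeomorphic to $X$. If $X$ is a center, one is empty and the other is diffeomorphic to $S(\nu)$.

The flow of $\nabla g/|\nabla g|^2$ identifies $\{0<\pm g\le\ve\}$ with $L^\pm\times(0,\ve]$, with $t=|g|$. The segment $\{s\}\times(0,t]$ has length at most $2\sqrt{t/c}$, so it converges to a point of $X$. Fix a finite cover of $X$ by small boxes $(B_a,Q_a)$ centered on $X$, in which $g=u_aQ_a$ with $u_a$, $1/u_a$ and $du_a$ bounded. Along the flow, the derivative of $Q_a=g/u_a$ is $1/u_a+O(\sqrt{|g|})$, which is positive near $X$. Consequently, for small $\ve$, each component $S$ of $L^\pm$ is the base of a collar $S\times(0,\ve]$, in which the closure of each $A_i\times(0,\ve]$ lies in some box $B_{a(i)}$.

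For $s\in A_i\cap A_j$ we have $q_j=h_{ij}(q_i)$ near the end $t=0$ of the segment over $s$. Lemma~\ref{l:box}, applied at the limit point of the segment, shows that $h_{ij}$ is a half germ. It is locally constant in $s$, since the small levels of $q_i$ are graphs over $A_i$. The $h_{ij}$ thus form a locally constant cocycle on $S$, with values in the group $\mathcal G$ of germs at $0$ of diffeomorphisms of $[0,\infty)$. Its monodromy $\pi_1(S)\to\mathcal G$ is the \emph{holonomy} of $S$.

We use Thurston's theorem \cite{Th} in the following form: \emph{every non-trivial finitely generated subgroup of $\mathcal G$ has a non-trivial homomorphism to $\re$.} In particular, if $H^1(S)=0$ then the holonomy of $S$ is trivial.

\subsection{Proof of local stability}

\begin{Theorem}\label{t:local}
Let $X$ be a compact full leaf with $H^1(L^-)=H^1(L^+)=0$. Suppose that $X$ is a center, or else that $L^-$ is connected and $S(\nu^-)$ is connected for every saddle in $X$. Then $\fa$ is defined near $X$ by a Bott-Morse function $f$, increasing in the positive direction, with $f^{-1}(0)=X$. For small $c>0$ the sets $\{|f|\le c\}$ are compact and form a basis of neighborhoods of $X$, and $f^{-1}(\pm c)$ is a union of compact leaves which is diffeomorphic to $L^\pm$. In particular $X$ is stable.
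\end{Theorem}

\begin{proof}
\emph{Step 1: a first integral on each collar.} Let $S$ be a component of $L^\pm$. Its holonomy is trivial, so there are $k_i\in\mathcal G$ with $k_i=k_j\circ h_{ij}$. By compactness of $S$, the functions $\pm k_i(q_i)$ define a first integral $f_S$ on $S\times(0,\delta)$ for some $\delta>0$. Its small levels are graphs over $S$, and so they are compact leaves.

On a small sector $\sigma$ contained in this collar we have $f_S=h_\sigma(Q)$ for some function $h_\sigma$. The sector contains the end of a segment whose limit point lies in the zero plaque. Lemma~\ref{l:box}(i) at that point shows that $h_\sigma$ is a half germ. If $X$ is a center, each box has one sector and Lemma~\ref{l:box}(ii) finishes the proof. Assume from now on that $X$ is not a center, and write $f_-$ for the first integral on the lower collar.

\emph{Step 2: in each small box centered on $X$, the lower sectors give the same Taylor series for $f_-$.} We need only consider a saddle $N\subset X$ with $p=1$. A vector $e\in S(\nu^-)$ points into a lower sector, on which $f_-=h_e(Q)$. Put
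$$\phi_e=\hat h_e\circ\hat h_{-e}^{-1}.$$
By Lemma~\ref{l:box}(i), this formal series does not depend on the box. It is locally constant in $e$, hence constant, because $S(\nu^-)$ is connected. Since $\phi_{-e}=\phi_e^{-1}$, its square is the identity. Its linear coefficient is positive, and therefore equals $1$. Squaring would double its first non-linear term, so $\phi_e$ is the identity.

It follows that the series of $f_-$ with respect to $Q_a$ is well defined and locally constant along the connected set $\{Q_a=0\}$. We denote it by $\hat f_a$.

\emph{Step 3: matching the two sides.} Let $S$ be a component of $L^+$. By Lemma~\ref{l:box}(i), the transition between two boxes has the same Taylor series on lower and upper sectors. Hence $\hat f_{a(i)}=\hat f_{a(j)}\circ\hat h_{ij}$. We also have $\hat k_i=\hat k_j\circ\hat h_{ij}$. As $S$ is connected, the series $\hat f_{a(i)}\circ\hat k_i^{-1}$ does not depend on $i$. By Borel's lemma it is the series of some $\psi\in\mathcal G$, and we replace $f_S$ by $\psi\circ f_S$.

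Do this for every component $S$ of $L^+$. Let $f$ be equal to $f_-$ on the lower collar, to $f_S$ on each upper collar, and to $0$ on $X$. In every small box centered on $X$, all sectors now give the same series for $f$. By Lemma~\ref{l:box}(ii), $f=uQ$ with $u$ smooth and positive. Thus $f$ is a Bott-Morse function and $f/g$ is bounded above and away from zero. The remaining assertions follow from Step 1.
\end{proof}

\section{Complete stability}\label{s:complete}

\subsection{Crossing a saddle}

For a saddle $(N,\nu^-,\nu^+)$ put
$$A^-=S(\nu^-)\times_ND(\nu^+),\qquad A^+=D(\nu^-)\times_NS(\nu^+).$$
These manifolds have the same boundary $E=S(\nu^-)\times_NS(\nu^+)$. Let $W$ be a compact cobordism between two regular levels $L'$ (lower) and $L''$ (upper) of a Bott-Morse function, whose only critical manifold in $W$ is $N$. By Morse-Bott theory \cite{Bott}, there is a compact manifold $C$ with $\partial C=E$ such that
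\begin{equation}\label{e:surgery}
L'=C\cup A^-,\qquad L''=C\cup A^+ ,
\end{equation}
and $W$ is homotopy equivalent both to $L'\cup D(\nu^-)$ and to $L''\cup D(\nu^+)$.

We shall use repeatedly that $H^1(N)\to H^1(S(\nu))$ is injective for any bundle $\nu$ of positive rank. This follows from the transfer in rank one, and from the connectedness of the fibers in higher rank.

Suppose that $\nu^-$ and $\nu^+$ are the same non-trivial line bundle and that $N$ is oriented. Let $\pi\colon\wN\to N$ be the double cover and $\tau$ its deck transformation, which preserves orientation. Then $E$ has two components, $\{z=y\}$ and $\{z=-y\}$, and we identify each with $\wN$ by means of $y$. Both $A^-$ and $A^+$ are cylinders $\wN\times[-1,1]$. The cylinder $A^-$ joins the two components of $E$ by the identity, while $A^+$ joins them by $\tau$.

\begin{Lemma}\label{l:bord}
In this situation, statements {\rm($\alpha$), ($\beta$), ($\gamma$)} all hold if and only if $\wN$ bounds a compact oriented manifold $C_0$ carrying a class in $H^1(C_0)$ whose restriction $u\in H^1(\wN)$ is such that $u$ and $\tau^*u$ are linearly independent.
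\end{Lemma}

\begin{proof}
Write any $u\in H^1(\wN)$ as $\pi^*v+w$ with $\tau^*w=-w$. Then $u$ and $\tau^*u$ are independent exactly when $v\ne0$ and $w\ne0$. A non-zero $w$ exists exactly when ($\beta$) holds. Since $\tau$ preserves the orientation and the Pontryagin classes,
\begin{equation}\label{e:pont}
\langle u\,\pi^*P,[\wN]\rangle=2\langle vP,[N]\rangle
\end{equation}
for each monomial $P$ as in ($\gamma$). The Pontryagin and Stiefel-Whitney numbers of $\wN$ are twice those of $N$.

If $C_0$ exists, the Pontryagin numbers of $\wN$ and the left side of \eqref{e:pont} vanish, because all the classes involved extend over $C_0$. This gives ($\alpha$), ($\beta$) and ($\gamma$).

For the converse we use two facts of bordism theory. A closed oriented manifold bounds if and only if its Pontryagin and Stiefel-Whitney numbers vanish \cite{Wall}. Also $\Omega_n^{SO}(S^1)\cong\Omega^{SO}_n\oplus\Omega^{SO}_{n-1}$, where a map to $S^1$ is sent to its source and a regular fiber \cite{CF}.

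By ($\alpha$), $\wN$ bounds. Take $v$ as in ($\gamma$) and $w\neq0$. After scaling, $u=\pi^*v+w$ is represented by a map $\wN\to S^1$. By \eqref{e:pont}, a regular fiber of this map has zero Pontryagin numbers. Replacing $u$ by $2u$ doubles the bordism class of the fiber, which then vanishes. So the map bounds, and this gives $C_0$.
\end{proof}

\begin{Lemma}\label{l:cross}
Suppose that $N$ satisfies {\rm(A1$^+$)}, or that $W$ is oriented and $N$ satisfies {\rm(A3)}. If $H^1(L')=0$, then $H^1(L'')=0$.
\end{Lemma}

\begin{proof}
Assume (A1$^+$). The manifold $S(\nu^-)$ is connected and $H^1(N)$ injects into $H^1(S(\nu^-))$. Hence $H^1(W,L')=H^1(D(\nu^-),S(\nu^-))=0$, and so $H^1(W)=0$. The restriction to $S(\nu^+)$ of any class in $H^1(L'')$ extends over $D(\nu^+)$. By Mayer-Vietoris, that class extends over $L''\cup D(\nu^+)\simeq W$, and therefore it is zero.

Assume (A3). We may discard the components of $L'$ which do not meet $A^-$. Since $H^1(L')=0$, the connected two-sided hypersurface $\wN$ separates $L'$. Thus $C=C_1\sqcup C_2$ with $\partial C_i=\wN$. The manifold $L'$ is obtained by gluing $C_1$ to $C_2$ by the identity, and $L''$ by gluing them by $\tau$.

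Let $U\in H^1(L'')$ be non-zero. As $\wN$ is connected, its restrictions $U_i\in H^1(C_i)$ are not both zero. Their restrictions to $\wN$ are $u$ and $\tau^*u$ for some $u$. If $\tau^*u=\pm u$, then $U_1$ and $\pm U_2$ glue to a non-zero class on $L'$, which is impossible. So $u$ and $\tau^*u$ are independent. By Lemma~\ref{l:bord} this contradicts (A3).
\end{proof}

\subsection{Limits of compact leaves}

The next lemma is Haefliger's argument \cite{Ha}. We include it to show that the singularities do not interfere.

\begin{Lemma}\label{l:haefliger}
Let $\ell$ be a leaf contained in the closure of the union of the compact leaves. Then every point of $M$ is the center of a box which $\ell$ meets in finitely many plaques.
\end{Lemma}

\begin{proof}
We may assume that $\ell$ is not compact. Each compact leaf $K$ defines a class $[K]\in H^1(M)$ by intersection numbers with loops. Choose compact leaves $K_1,\dots,K_r$ whose classes span all the $[K]$.

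Take a box whose closure lies in a larger concentric box, and suppose that $\ell$ meets infinitely many of its plaques. Infinitely many of them lie in one sector. This sector contains a radial segment, transverse to $\fa$, which meets each of its plaques once. The $K_i$ meet the segment in finitely many points. So some subsegment avoids all the $K_i$ and has its two endpoints and an interior point in $\ell$.

Join the endpoints by a path in $\ell$, and tilt that path slightly in the usual way. We obtain a closed transversal $\gamma$ which meets $\ell$ and avoids $\sing(\fa)$ and all the $K_i$. Then $\gamma$ meets some compact leaf $K$, with all intersections of the same sign. Thus $[K](\gamma)\ne0$, whereas $[K_i](\gamma)=0$ for all $i$, a contradiction.
\end{proof}

Let $\K$ be the set of compact leaves with $H^1=0$. We say that a sector is \emph{reached} if leaves of $\K$ meet it at levels of $Q$ arbitrarily close to $0$.

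\begin{Lemma}\label{l:A2}
If $M$ is oriented and the saddle $N$ satisfies {\rm(A2)}, then no lower sector of a box centered on $N$ is reached.
\end{Lemma}

\begin{proof}
In the model \eqref{e:gN}, $y$ and $z$ are real functions. Consider the two hypersurfaces $\{y=\pm\sqrt t,\ z=0\}$, $0<t\le\ve$. On them, a box function has the form $-t/u$ with $u$ a smooth positive function on the box. So for small $\ve$ they are collars over $N$.

Each lower sector along $N$ contains the end of a segment of one of these collars, and that segment meets all plaques of the sector close to the zero level. If the sector is reached, then some $L\in\K$ meets the collar at an arbitrarily small height. Since $L$ is compact and avoids $N$, Lemma~\ref{l:graph} gives a hypersurface of $L$ diffeomorphic to $N$. It is two-sided because $L$ and $N$ are oriented, and it separates because $H^1(L)=0$. Hence $N$ bounds, contrary to (A2).
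\end{proof}

\begin{Proposition}\label{p:limit}
Let $M$ be oriented and let all saddles be upward admissible. Suppose that a lower sector of a box centered at $x$ is reached. Then the full leaf $X$ of $x$ is compact, its lower side $L^-$ is connected, and $X$ satisfies the hypotheses of Theorem~\ref{t:local}.
\end{Proposition}

\begin{proof}
Consider the lower sectors of small boxes centered on $X$. Suppose that $\sigma'\subset\sigma$ are two of them, and that the center of the box of $\sigma'$ lies in the zero plaque of the box of $\sigma$. Then $\sigma'$ is reached if and only if $\sigma$ is. Call two sectors \emph{linked} if they are joined by a chain of such inclusions, in either direction. We have:
\begin{itemize}
\item all lower sectors along one leaf are linked;
\item all lower sectors along a singular component with connected $S(\nu^-)$ are linked;
\item each separatrix of a saddle has a lower sector linked to a lower sector along that saddle.
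\end{itemize}
By Lemma~\ref{l:A2}, a saddle with a reached lower sector satisfies (A1$^+$) or (A3), so its $S(\nu^-)$ is connected. Starting from $x$ and passing successively through the leaves and saddles of $X$, we conclude that all lower sectors along $X$ are linked and reached. We also conclude that all saddles in $X$ satisfy (A1$^+$) or (A3).

In particular, Lemma~\ref{l:haefliger} applies to each of the finitely many leaves in $X$. Hence $X$ is compact. Linked small sectors lie in the same component of $\{-\ve\le g<0\}$, and each component contains a small sector. So $L^-$ is connected.

Leaves of $\K$ other than $X$ meet the collar $L^-\times(0,\ve]$ at arbitrarily small heights. By Lemma~\ref{l:graph}, one of them contains a graph over $L^-$. It equals this graph, since both are closed connected manifolds of dimension $m-1$. Therefore $H^1(L^-)=0$.

If $X$ is a leaf or a center, we are done. Otherwise, perturb $g$ by adding distinct small constants near the saddles of $X$. This writes $g^{-1}[-\ve,\ve]$ as a succession of cobordisms containing one saddle each. Applying Lemma~\ref{l:cross} to each in turn gives $H^1(L^+)=0$.
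\end{proof}

\subsection{Proofs of Theorems A and C}

Let $G$ be the union of the full leaves which satisfy the hypotheses of Theorem~\ref{t:local} for at least one of the two transverse orientations. It contains the leaves of $\K$ and the centers with $H^1(S(\nu))=0$. By Theorem~\ref{t:local}, $G$ is open and the union of the leaves of $\K$ is dense in it.

\begin{proof}[Proof of Theorem A]
By hypothesis $G$ is not empty. Let $x\in\overline G$ and take a box centered at $x$. Either a leaf of $\K$ passes through $x$, or some sector of the box is reached. Admissible saddles are upward admissible for both transverse orientations, so in the second case we may suppose that the sector is a lower one. Proposition~\ref{p:limit} then gives $x\in G$. Hence $G=M$. All full leaves are therefore compact and stable, and all compact leaves belong to $\K$.

Now every sector is reached. Applying Proposition~\ref{p:limit} for both orientations, we see that every non-empty side of a full leaf is connected. So the functions of Theorem~\ref{t:local} have connected fibers, and they are charts on the space $\Gamma$ of full leaves. The charts take values in half-intervals at centers and in open intervals elsewhere.

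Choose one chart for each full leaf, containing no other singular full leaf. The overlaps consist of regular leaves, so the changes of chart are smooth. By stability, $\Gamma$ is Hausdorff. Thus $\Gamma$ is a compact connected smooth $1$-manifold whose boundary points are the centers. It is diffeomorphic to $[0,1]$ or $S^1$, and the projection $M\to\Gamma$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorem C]
Call a path \emph{descending} if the functions of the boxes are non-increasing along it. Call a set \emph{downward closed} if it contains all descending paths which start in it; such a set is a union of full leaves. Let $G'$ be the union of all open downward closed subsets of $G$. It is open and downward closed. By Theorem~\ref{t:local}, it contains a neighborhood of the given center $N_0$.

Let $x\in\overline{G'}$ and take a box centered at $x$. If $G'$ meets $\{Q\ge0\}$, then $x\in G'$, because radial paths from this set to $x$ are descending. Otherwise a lower sector is reached by leaves of $\K$ contained in $G'$. By Proposition~\ref{p:limit}, the full leaf of $x$ has a first integral $f$ as in Theorem~\ref{t:local}, with connected negative levels. One of these levels, say $f^{-1}(-c)$, is therefore contained in $G'$. A descending path can leave $\{|f|<c\}$ only through $f^{-1}(-c)$. So $G'\cup\{|f|<c\}$ is an open downward closed subset of $G$, and $x\in G'$. Hence $G'=M$.

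By Theorem~\ref{t:local}, the space of full leaves is a finite connected graph with oriented edges, whose vertices are the singular full leaves. By Proposition~\ref{p:limit}, each vertex has at most one incoming edge, and $N_0$ has none. There are thus fewer edges than vertices, and the graph is a tree.

Assign to each vertex its combinatorial distance from $N_0$; these values increase along the oriented edges. Near each vertex take the function of Theorem~\ref{t:local} plus the assigned value. Extend over each edge by a smooth function with positive derivative. This gives a Bott-Morse function on $M$ defining $\fa$.
\end{proof}

If all saddles satisfy (A1), respectively (A1$^+$), these proofs use neither Lemma~\ref{l:bord} nor Lemma~\ref{l:A2}, and $M$ need not be orientable.

\begin{proof}[Proof of Corollary D]
The local transverse orientations form a double cover of $M$, singular points included. On a component of this cover, the lifted foliation is transversally oriented and its saddles satisfy (A1). It has a compact leaf with finite fundamental group. Indeed, if the hypothesis concerns a center $N$ of codimension at least $3$, then $\pi_1(S(\nu))\cong\pi_1(N)$ is finite and Theorem~\ref{t:local} provides such a leaf. So Theorem A applies in the cover.

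Since $p,q\ge3$, general position gives $\pi_1(L')\cong\pi_1(C)\cong\pi_1(L'')$ in \eqref{e:surgery}. Hence all compact leaves in the cover have isomorphic, finite fundamental groups. Compactness, stability and finiteness of the fundamental group all descend to $M$.
\end{proof}

\section{Foliations with non-admissible saddles}\label{s:converse}

Fix a triple $(N,\nu^-,\nu^+)$ as in Theorem B, and orient the total space of $\nu=\nu^-\oplus\nu^+$. This orients $A^\pm$ and $E$. Let $C$ be any compact oriented manifold with boundary $E$, compatibly oriented, and without closed components. Gluing $C\times[-1,1]$ to the standard neighborhood of $N$ given by \eqref{e:gN} produces a connected oriented cobordism $W$ as in \eqref{e:surgery}. It carries a Bott-Morse function whose only critical manifold is $N$, with the given bundles.

\begin{Proposition}\label{p:W}
If $(N,\nu^-,\nu^+)$ is not admissible, then $W$ can be chosen so that one component of $\partial W$ has $b_1=0$ and another has $b_1>0$.
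\end{Proposition}

We shall modify $C$ by surgery on circles in its interior, which changes $L'$ and $L''$ simultaneously. Two facts about this operation are needed, for $m\ge4$.

\begin{itemize}
\item[(S1)] Let $L$ be a closed connected oriented $(m-1)$-manifold. Surgery on disjoint circles which form a basis of $H_1(L)$ gives a connected oriented manifold with $b_1=0$.
\item[(S2)] If a class $U\in H^1(L'')$ vanishes on the circles, then after surgery $L''$ has a class with the same restriction to $A^+$.
\end{itemize}

For (S1), it suffices to see that surgery on a circle $\gamma$ with $[\gamma]\ne0$ divides $H_1(L)$ by $[\gamma]$. This is clear for $m\ge5$. For $m=4$, some closed oriented surface has non-zero intersection number with $\gamma$, so the meridian of $\gamma$ is rationally null-homologous in $L\setminus\gamma$. Hence $H_1(L\setminus\gamma)=H_1(L)$, and the surgery kills $[\gamma]$. For (S2), extend $U$ over the trace of the surgery and restrict to the other end.

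\begin{proof}[Proof of Proposition~\ref{p:W}]
We may exchange $\nu^-$ and $\nu^+$, since this only changes the sign of the function.

\emph{Case 1: $\nu^-$ and $\nu^+$ are not isomorphic line bundles.} Then $\nu$ has rank at least $3$, or is non-orientable of rank $2$. So $\nu$ is inert, and $H_1(S(\nu))\to H_1(N)$ is an isomorphism. We may assume that $\nu^+$ is not inert. If $m=3$, then $N$ is a point, because a circle would have an orientable normal bundle of rank $2$. In that case no surgery is needed below.

Start with $C$ a copy of $A^+$. Then $L'=S(\nu)$ and $L''$ is the double of $A^+$.

Suppose first that $S(\nu^+)$ is connected. Choose a class $u\in H^1(A^+)=H^1(S(\nu^+))$ which does not come from $N$. It extends to a class $U$ on the double $L''$. The kernel of $u$ in $H_1(C)$ maps onto $H_1(N)$. Otherwise a non-zero class in $H^1(N)$ would vanish on its image, and would pull back to a non-zero multiple of $u$. Hence there are disjoint circles in $C$, annihilated by $U$, which form a basis of $H_1(L')$. After surgery on them, $b_1(L')=0$ by (S1) and $b_1(L'')>0$ by (S2).

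Suppose next that $S(\nu^+)$ is disconnected. Then $\nu^+$ is a trivial line bundle and $C=C_1\sqcup C_2$ consists of two copies of $D(\nu^-)$. The manifold $L''$ consists of two copies of $S(\nu^-\oplus\re)=S(\nu)$. The first homology of the first copy has a basis of circles in $C_1$. Perform surgery on these circles, and replace $C_2$ by $C_2\#(S^1\times S^{m-2})$. The two components of $L''$ are then as required.

\emph{Case 2: $\nu^-$ and $\nu^+$ are trivial line bundles.} Here $N$ bounds a compact connected oriented manifold. We claim that $N$ embeds in a closed connected oriented $(m-1)$-manifold $L_1$ with $b_1(L_1)=0$. If $m=3$, take $L_1=S^2$. If $m\ge4$, take the double of the bounding manifold. Since $N$ is connected, the first homology of the double is spanned by circles in the two halves, and we apply (S1).

Put $L_2=N\times S^1$. Attach the handle $N\times D^1\times D^1$ to $(L_1\sqcup L_2)\times[0,1]$, along one copy of $N$ in $L_1\times\{1\}$ and one in $L_2\times\{1\}$. The result is a connected orientable cobordism $W$ of the required type, with $L'=L_1\sqcup L_2$.

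\emph{Case 3: $\nu^-$ and $\nu^+$ are isomorphic non-trivial line bundles.} Here ($\alpha$), ($\beta$) and ($\gamma$) hold. By ($\beta$), $N$ is not a circle, so $m\ge4$. Lemma~\ref{l:bord} gives a manifold $C_0$, which we may take connected, and a class $U_0\in H^1(C_0)$ with boundary value $u$, where $u$ and $\tau^*u$ are independent. Let $C=C_1\sqcup C_2$ consist of two copies of $C_0$, attached so that $L''$ is the double of $C_0$. Then $L'$ is obtained by gluing them by $\tau$. The class $U_0$ extends to a class $U$ on $L''$ which is non-zero on $A^+$.

We claim that the kernels of $U_0$ in $H_1(C_1)$ and in $H_1(C_2)$ together span $H_1(L')$. Suppose that $V\in H^1(L')$ vanishes on both. Then $V$ restricts to $aU_0$ on $C_1$ and to $bU_0$ on $C_2$, for some $a,b\in\mathbb Q$. Comparing on $\wN$ gives $au=b\tau^*u$, so $a=b=0$. As $\wN$ is connected, $V=0$. This proves the claim.

So $H_1(L')$ has a basis of disjoint circles in $C$ annihilated by $U$. By (S1) and (S2), surgery on them gives $b_1(L')=0$ and $b_1(L'')>0$.
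\end{proof}

\begin{proof}[Proof of Theorem B]
Take $W$ from Proposition~\ref{p:W}, with boundary components $L_1$ and $L_2$ such that $b_1(L_1)=0$ and $b_1(L_2)>0$. Let $M$ be the double of $W$. Foliate both halves by the levels of the Bott-Morse function. Orient the foliation transversally by this function on one half and by its negative on the other. We obtain a transversally oriented foliation satisfying (i) and (ii).

Near $L_2$ it is the product foliation $dt=0$ on $L_2\times(-1,1)$. Choose a closed $1$-form $\eta$ on $L_2$ with a non-zero period, and a smooth function $b(t)\ge0$ which is positive exactly on $(-\frac12,\frac12)$. Replace $dt$ by the integrable form
$$dt-b(t)\,\eta .$$
Every leaf in $L_2\times(-\frac12,\frac12)$ now accumulates on $L_2\times\{\pm\frac12\}$. This gives (iii) and does not affect (i) or (ii).
\end{proof}

\subsection{Examples and remarks on stability}

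\begin{Remark}
The last step of the proof applies to any compact leaf with trivial holonomy and $b_1>0$, and it changes the foliation only near that leaf. So the hypothesis $H^1(L)=0$ in Theorem A cannot be weakened to any other condition on $L$ alone. The same holds for the hypothesis $H^1(S(\nu))=0$ on a center: if it fails, foliate the double of $D(\nu)$ by sphere bundles and modify the foliation in this way.
\end{Remark}

\begin{Example}\label{e:morse}
Both indices excluded in Theorem C give counterexamples. The manifold $S^1\times D^{m-1}$ has a Morse function, constant on the boundary, with one minimum and one critical point of index $1$. The manifold $D^2\times S^{m-2}$ has such a function with one minimum and one critical point of index $m-2$. In both cases the boundary is $S^1\times S^{m-2}$. Glue in a Reeb component $S^1\times D^{m-1}$ whose holonomy is infinitely tangent to the identity along the boundary. The result is a transversally oriented foliation of a closed oriented manifold, with one center of index $0$, one saddle, and leaves which are not closed off the singular set.
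\end{Example}

\end{document}
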